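\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\st}{\tilde{s}}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cork}{cork}

\title[Degeneracy loci and Euler characteristics]{Symmetric and skew-symmetric degeneracy locus formulas \\ via Euler characteristics}
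\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short geometric proof of Rim\'anyi's formulas for the stable Segre--Schwartz--MacPherson classes of skew-symmetric and symmetric degeneracy loci. Each coefficient is the Euler characteristic of a corank locus in a Schubert cell. In the skew case it is read off from one torus fixed point. In the symmetric case the Euler characteristic of an affine quadric gives a one-step recursion, which the Chebyshev polynomials solve.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The loci where a skew-symmetric or symmetric form drops rank have fundamental classes given by staircase Schur functions \cite{JLP,HT}. Their Segre--Schwartz--MacPherson (SSM) classes add terms of higher degree, and are naturally expanded in the functions
\[
 \st_\lambda=s_\lambda+\text{terms of higher degree}
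\]
of Feh\'er and Rim\'anyi \cite{FR}. Promtapan and Rim\'anyi \cite{PR} computed these classes and made conjectures about their $\st$-expansions. Rim\'anyi \cite{Ri} then determined all the coefficients. We give a direct proof of his two formulas, which we now recall.

Let $E$ be the standard representation of $\GL_m$, with Chern roots $x_1,\ldots,x_m$. Let $\Sigma^\wedge_{m,r}\subset\Lambda^2E$ and $\Sigma^S_{m,r}\subset S^2E$ be the sets of forms of corank $r$; in the skew case we take $m\equiv r\pmod 2$. The {\em stable} class $\ssm(\Sigma_{\infty,r})$ is the completed symmetric function whose evaluation at $x_1,\ldots,x_m$ is the equivariant class $\ssm(\Sigma_{m,r})$ for every admissible $m$. It is unique if it exists.

\subsection*{Skew-symmetric matrices: Maya dimers}
The Maya set of a partition $\lambda$ is $B_\lambda=\{\lambda_i-i:i\ge1\}$. For $\epsilon\in\{0,1\}$, let $d_\epsilon(\lambda)$ be the number of pairs $\{j,j+1\}\subset\ZZ$ with $j\equiv\epsilon\pmod2$ that contain exactly one element of $B_\lambda$.

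\begin{theorem}[Skew formula, {\cite[Theorem~1.2]{Ri}}]\label{thm:skew}
If $m\equiv r\equiv\epsilon\pmod2$, then
\[
 \ssm(\Sigma^\wedge_{m,r})=\sum_{d_\epsilon(\lambda)=r}\st_\lambda(x_1,\ldots,x_m).
\]
That is, the stable class exists, and $\ssm(\Sigma^\wedge_{\infty,r})=\sum_{d_\epsilon(\lambda)=r}\st_\lambda$.
\end{theorem}

\subsection*{Symmetric matrices: 2-cores}
Removing rim dominoes from $\lambda$ for as long as possible leaves a staircase $(\kappa,\kappa-1,\ldots,1)$, the $2$-core of $\lambda$. We write $\kappa=\kappa(\lambda)$. The Chebyshev polynomials of the third kind are given by $V_0=1$, $V_1=2t-1$, and $V_{k+1}=2tV_k-V_{k-1}$.

\begin{theorem}[Symmetric formula, {\cite[Theorem~1.4]{Ri}}]\label{thm:sym}
For every $m$,
\[
 \sum_{r\ge0}t^r\ssm(\Sigma^S_{m,r})=\sum_\lambda V_{\kappa(\lambda)}(t)\,\st_\lambda(x_1,\ldots,x_m).
\]
That is, the stable classes exist, and $\sum_r t^r\ssm(\Sigma^S_{\infty,r})=\sum_\lambda V_{\kappa(\lambda)}(t)\,\st_\lambda$.
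\end{theorem}

The proof in \cite{Ri}, the only earlier one we know, sums the right-hand sides in closed form. It establishes two refinements of a Littlewood identity of Fischer and H\"ongesberg \cite{FH} by Pfaffian interpolation and residue calculations, and matches the resulting Pfaffians with the localization formulas of \cite{PR}. (Littlewood identities for related functions are obtained from reflection equations in \cite{GK}.)

We compute one coefficient at a time instead. Give $\CC^n$, with $n$ large, its standard symplectic or symmetric form $Q$. We show that the coefficient of $\st_\lambda$ in $\ssm(\Sigma_{m,r})$ is
\[
 \chi\bigl(\{U\in C:\ Q|_U\text{ has corank }r\}\bigr),
\]
where $C\cong\CC^{|\lambda|}$ is the Schubert cell of $\lambda$ in the Grassmannian of $m$-planes. This number is then found by linear algebra. No Littlewood identity or Pfaffian is needed, nor any explicit formula for $\st_\lambda$ or for the classes of the orbits.

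The tools are standard. Lemma~\ref{lem:pairing} is a variant of Sch\"urmann's transversality formula \cite{Sch}, and the duality between CSM and SSM classes of opposite Schubert cells is due to Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. We include short proofs of both. Coefficients are read as Euler characteristics in the same way in \cite{Al} for projective spaces and in \cite{KZJ} for products of Schubert cell classes. The link between orthogonal or symplectic orbits and degeneracy loci is also well known; see, for example, \cite{Wy}. Our contribution is to apply this duality to the corank loci and to evaluate the resulting Euler characteristics.

\smallskip

Section~\ref{sec:ssm} collects the definitions, and Section~\ref{sec:coeff} proves the coefficient formula. Theorems~\ref{thm:skew} and~\ref{thm:sym} are proved in Sections~\ref{sec:skew} and~\ref{sec:sym}. Section~\ref{sec:prob}, which those proofs do not use, recovers the six-vertex interpretation of the two formulas given in \cite{Ri}.

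\section{SSM classes and the \texorpdfstring{$\st$}{s-tilde}-functions}\label{sec:ssm}

\subsection{Euler characteristics and SSM classes}
Varieties are complex, cohomology is rational, and degree means half the cohomological degree. The Euler characteristic $\chi$ is additive over decompositions into locally closed subvarieties, so a constructible function $f$ has an integral $\int f\,d\chi$. This integral may be computed by first integrating over the fibers of any morphism. If a torus $T$ acts on a variety $Y$, then $\chi(Y)=\chi(Y^T)$.

For a constructible function $f$ on a smooth variety $M$, let $\csm(f)\in H^*(M)$ be its Chern--Schwartz--MacPherson class, and let $\ssm(f)=\csm(f)/c(TM)$. Subsets are identified with their indicator functions. Invariant functions have equivariant classes \cite{Oh}, which we regard as elements of completed equivariant cohomology. We use three general properties.
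\begin{enumerate}
\item[(P1)] The map $\csm$ is linear, $\csm(M)=c(TM)$, and $p_*\csm(f)=\csm(p_*f)$ for proper $p$, where $(p_*f)(y)=\int_{p^{-1}(y)}f\,d\chi$. For connected $M$, the degree $0$ part of $\csm(f)$ is the generic value of $f$. See \cite{Mac}.
\item[(P2)] If $\varphi$ is a submersion of smooth varieties, then $\ssm(\varphi^{-1}Z)=\varphi^*\ssm(Z)$. The same holds equivariantly. See \cite{Yo} and \cite[Theorem~4.2]{Oh}.
\item[(P3)] For products, $\ssm(Z\times Z')=\ssm(Z)\times\ssm(Z')$. See \cite{Kw}.
\end{enumerate}

\subsection{The \texorpdfstring{$\st$}{s-tilde}-functions}
Write $[n]=\{1,\ldots,n\}$. Throughout, a partition $\lambda$ with at most $m$ parts corresponds to the set
\[
 I=\{i_1<\cdots<i_m\},\qquad i_a=\lambda_{m+1-a}+a.
\]
View $\Hom(E^*,\CC^n)$ as the space of $n\times m$ matrices. For $I\subset[n]$, the matrix Schubert cell $\Omega_I$ consists of the matrices whose top $j$ rows have rank $|I\cap[j]|$ for every $j$. The function $\st_\lambda$ of \cite{FR} is the stable $\GL_m$-equivariant SSM class of this cell. This means that
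\begin{equation}\label{eq:st}
 \st_\lambda(x_1,\ldots,x_m)=\ssm(\Omega_I)\qquad\text{for all }n\ge i_m,
\end{equation}
while $\st_\lambda(x_1,\ldots,x_m)=0$ if $\lambda$ has more than $m$ parts. Since $\st_\lambda$ starts in degree $|\lambda|$, every sum $\sum c_\lambda\st_\lambda$ is finite in each degree.

\subsection{Passing to the Grassmannian}
Let $X=\Gr_m(\CC^n)$, let $e_1,\ldots,e_n$ be the standard basis, and put $L_I=\langle e_i:i\in I\rangle$ and $F_j=\langle e_1,\ldots,e_j\rangle$. Let $B$ and $B^-$ be the upper and lower triangular subgroups of $\GL_n$. The two opposite families of Schubert cells are
\[
 O_I=B^-L_I,\qquad
 C_I=BL_I=\{U\in X:\dim(U\cap F_j)=|I\cap[j]|\text{ for all }j\}.
\]
The only coordinate subspace in either cell is $L_I$.

Let $M^\circ\subset\Hom(E^*,\CC^n)$ be the open set of injective maps. Taking the image defines a principal $\GL_m$-bundle $\pi:M^\circ\to X$, and $\pi^{-1}(O_I)=\Omega_I$. The map
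\[
 \tau:H^*_{\GL_m}(\mathrm{pt})\longrightarrow H^*_{\GL_m}(M^\circ)\cong H^*(X)
\]
is the usual presentation of $H^*(X)$. Its kernel is spanned by the Schur polynomials $s_\mu$ with $\mu_1>n-m$, so $\tau$ is injective in degrees at most $n-m$. By \eqref{eq:st} and (P2), applied to the inclusion of $M^\circ$ and to $\pi$,
\begin{equation}\label{eq:tau-st}
 \tau\bigl(\st_\lambda(x_1,\ldots,x_m)\bigr)=\ssm(O_I)\qquad(I\subset[n]).
\end{equation}

\section{The coefficients as Euler characteristics}\label{sec:coeff}

\subsection{Expansion in Schubert cells}
Call a closed subgroup $K\subset\GL_n$ {\em transverse} if the entries below the diagonal can be prescribed arbitrarily in its Lie algebra. Then the multiplication map $K\times B\to\GL_n$ is a submersion at the identity, so $KB$ is dense in $\GL_n$. The group $B^-$ is transverse.

\begin{lemma}[Pairing with a cell]\label{lem:pairing}
Let $Z\subset X$ be a constructible set invariant under a transverse subgroup $K$. Then
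\[
 \int_X\ssm(Z)\csm(C_I)=\chi(Z\cap C_I)\quad\text{for all }I,
 \qquad\text{and}\qquad
 \ssm(Z)=\sum_I\chi(Z\cap C_I)\,\ssm(O_I).
\]
\end{lemma}

\begin{proof}
The map $\mu:\GL_n\times X\to X\times X$, $(g,U)\mapsto(gU,U)$, is a submersion because $\GL_n$ acts transitively. Put $W=\mu^{-1}(Z\times C_I)$, and let $p:\GL_n\times X\to\GL_n$ be the projection. We compute the degree $0$ part of $p_*\csm(W)$ in two ways.

First, it is the integral of $\csm(W)$ over the fiber $\{1\}\times X$. On this fiber $\mu$ is the diagonal, so by (P2) and (P3) the class $\csm(W)$ restricts to
\[
 c(TX)\ssm(Z)\ssm(C_I)=\ssm(Z)\csm(C_I).
\]
Second, by (P1) it is the generic value of $g\mapsto\chi(g^{-1}Z\cap C_I)$. A generic $g$ has the form $kb$ with $k\in K$ and $b\in B$, and then $g^{-1}Z\cap C_I=b^{-1}(Z\cap C_I)$. This proves the first formula.

Apply it to $Z=O_J$ and $K=B^-$. The diagonal torus acts on $O_J\cap C_I$ with one fixed point if $I=J$ and with none otherwise. Hence the matrix $\bigl(\int_X\ssm(O_J)\csm(C_I)\bigr)_{I,J}$ is the identity. As $\dim H^*(X)=\binom nm$, the classes $\ssm(O_I)$ and $\csm(C_I)$ are dual bases, and the second formula follows from the first.
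\end{proof}

\subsection{Corank loci}
Let $n$ be even. Let $Q$ be the bilinear form on $\CC^n$ whose matrix is
\[
 \begin{pmatrix}0&1\\-1&0\end{pmatrix}^{\oplus n/2}\ \text{in the skew case},
 \qquad\text{the identity in the symmetric case}.
\]
Its isometry group is transverse. In the symmetric case the Lie algebra consists of all skew-symmetric matrices. In the skew case, cut a matrix $\xi$ into $2\times2$ blocks. The equation $\xi^TQ+Q\xi=0$ then expresses the blocks above the diagonal through those below it, and requires only that the diagonal blocks be traceless.

For $U\subset\CC^n$, write $\cork U$ for the dimension of the radical of $Q|_U$. The members of $C_I$ lie in $F_{i_m}$, so neither $C_I$ nor the function $\cork$ on it changes when $n$ grows.

\begin{proposition}[Coefficient formula]\label{prop:coeff}
In both the skew and the symmetric case,
\begin{equation}\label{eq:coeff}
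 \ssm(\Sigma_{m,r})=\sum_{\ell(\lambda)\le m}\chi\bigl(\{U\in C_I:\cork U=r\}\bigr)\,\st_\lambda(x_1,\ldots,x_m).
\end{equation}
\end{proposition}

\begin{proof}
Put $Z_r=\{U\in X:\cork U=r\}$. Consider the $\GL_m$-equivariant map $\varphi(A)=A^TQA$ from $M^\circ$ to $\Lambda^2E$ or $S^2E$. Its derivative at $A$ sends $\dot A$ to $Y-Y^T$ or $Y+Y^T$ respectively, where $Y=A^TQ\dot A$. Since $A^TQ$ has rank $m$, the matrix $Y$ is an arbitrary $m\times m$ matrix. Thus $\varphi$ is a submersion. Clearly $\varphi^{-1}(\Sigma_{m,r})=\pi^{-1}(Z_r)$, and $Z_r$ is invariant under the isometry group of $Q$. By (P2) and Lemma~\ref{lem:pairing},
\[
 \tau\bigl(\ssm(\Sigma_{m,r})\bigr)=\ssm(Z_r)=\sum_{I\subset[n]}\chi(Z_r\cap C_I)\,\ssm(O_I).
\]
The terms of \eqref{eq:coeff} with $I\not\subset[n]$ start in degree greater than $n-m$. So by \eqref{eq:tau-st} and the injectivity of $\tau$ in low degrees, \eqref{eq:coeff} holds in all degrees at most $n-m$. Since $n$ can be arbitrarily large, it holds in every degree.
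\end{proof}

\section{Skew-symmetric matrices: one fixed point}\label{sec:skew}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
The torus of matrices $\operatorname{diag}(z_1,z_1^{-1},\ldots,z_{n/2},z_{n/2}^{-1})$ preserves both $Q$ and $C_I$. Its $n$ weights on $\CC^n$ are distinct, so its only fixed point in $C_I$ is $L_I$. The coefficient of $\st_\lambda$ in \eqref{eq:coeff} is therefore $1$ if $\cork L_I=r$, and $0$ otherwise.

By the shape of $Q$, the corank of $L_I$ is the number of pairs $\{2k-1,2k\}$ that contain exactly one element of $I$. Now
\[
 B_\lambda+(m+1)=I\cup\ZZ_{\le0},
\]
and translation by $m+1$ carries the pairs $\{j,j+1\}$ with $j\equiv m\pmod 2$ to the pairs $\{2k-1,2k\}$. Those with $k\le0$ lie entirely in $\ZZ_{\le0}$. Hence $\cork L_I=d_\epsilon(\lambda)$ for $\epsilon\equiv m\pmod2$.
\end{proof}

\section{Symmetric matrices: quadrics and Chebyshev polynomials}\label{sec:sym}

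Now $Q$ is the standard symmetric form. Put
\[
 f_I(t)=\int_{C_I}t^{\cork U}\,d\chi,\qquad f_\varnothing=1.
\]
By Proposition~\ref{prop:coeff}, we must show that $f_I=V_{\kappa(\lambda)}$.

\subsection{Adding one vector}
The next argument is in the spirit of the classical count of symmetric matrices over a finite field by adjoining a row and a column \cite{MW}.

\begin{lemma}[One-step recursion]\label{lem:rec}
Let $|I|=m\ge1$, $i=\max I$, and $I'=I\setminus\{i\}$. Then
\[
 f_I(t)=t\,f_{I'}(t)+(-1)^{i-m}(1-t)\,f_{I'}(-t).
\]
\end{lemma}

\begin{proof}
Put $F=F_{i-1}$. The form is nondegenerate on $F$, and we take orthogonal complements inside $F$. Consider the morphism $C_I\to C_{I'}$, $U\mapsto U\cap F$. Its fiber over $U'$ is the vector space $F/U'$, where the class of $v$ corresponds to
\[
 U=U'\oplus\langle e_i+v\rangle .
\]
Let $R=U'\cap U'^\perp$ be the radical of $U'$, and let $r=\dim R$. Then $R^\perp=U'+U'^\perp$. We split the fiber into two parts.

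Suppose $v\notin R^\perp$. A vector of $U$ orthogonal to $R$ must then lie in $U'$. So the radical of $U$ is $R\cap v^\perp$, and $\cork U=r-1$. This part of the fiber is the complement of a linear subspace in a vector space. It has Euler characteristic $0$ and contributes nothing.

Suppose $v\in R^\perp$. This part of the fiber is $R^\perp/U'\cong U'^\perp/R$, a nondegenerate quadratic space of dimension $d=i-m-r$. Choosing $v$ in $U'^\perp$ makes $e_i+v$ orthogonal to $U'$. Hence $\cork U=r+1$ if $Q(v,v)=-1$, and $\cork U=r$ otherwise. The affine quadric $Q(v,v)=-1$ is homotopy equivalent to the sphere $S^{d-1}$, and is empty if $d=0$. Its Euler characteristic is therefore $1-(-1)^d$, and that of its complement is $(-1)^d$.

Thus the integral of $t^{\cork U}$ over the fiber is
\[
 \bigl(1-(-1)^d\bigr)t^{r+1}+(-1)^dt^r=t\cdot t^r+(-1)^{i-m}(1-t)(-t)^r .
\]
Integrating over $U'\in C_{I'}$ gives the claim.
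\end{proof}

\subsection{Solving the recursion}
For $t=\cos\theta$ with $0<\theta<\pi$, we have
\[
 V_k(t)=\frac{\cos\bigl((k+\frac12)\theta\bigr)}{\cos(\theta/2)},
\]
since both sides have the same recurrence and initial values. This formula defines $V_k$ for all $k\in\ZZ$, with $V_{-1-k}=V_k$. Replacing $\theta$ by $\pi-\theta$ and using $1-t=2\sin^2(\theta/2)$ gives
\[
 (-1)^k(1-t)\,V_k(-t)=\frac{\sin\theta\,\sin\bigl((k+\frac12)\theta\bigr)}{\cos(\theta/2)} .
\]
The addition formula for the cosine therefore reads
\begin{equation}\label{eq:cheb}
 V_{k+\eta}(t)=t\,V_k(t)-\eta\,(-1)^k(1-t)\,V_k(-t),\qquad \eta=\pm1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Put $k(I)=\sum_{j\in I}(-1)^j$. (Up to sign, this is the two-runner charge used in \cite{Ri}.) In the notation of Lemma~\ref{lem:rec}, take $k=k(I')$ and $\eta=(-1)^i$ in \eqref{eq:cheb}. Then $k+\eta=k(I)$. Moreover $k\equiv m-1\pmod2$, so $-\eta(-1)^k=(-1)^{i-m}$. Thus the polynomials $V_{k(I)}$ satisfy the recursion of Lemma~\ref{lem:rec}, and by induction on $m$,
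\[
 f_I=V_{k(I)} .
\]

Removing a rim domino from $\lambda$ replaces one element $j$ of $I$ by $j-2$, which does not change $k(I)$. We may therefore compute $k(I)$ from the staircase $(\kappa,\ldots,1)$, where $\kappa=\kappa(\lambda)$. Its set is
\[
 [m-\kappa]\cup\{m-\kappa+2,\ m-\kappa+4,\ \ldots,\ m+\kappa\}.
\]
So $k(I)=\kappa$ if $m-\kappa$ is even, and $k(I)=-1-\kappa$ if it is odd. In both cases $f_I=V_\kappa$.
\end{proof}

\begin{example}
For $\lambda=(1)$ and $m=1$, the cell consists of the lines $\langle e_2+ae_1\rangle$, $a\in\CC$. Two of them are isotropic, and the others form a set of Euler characteristic $-1$. This is the polynomial $V_1=2t-1$.
\end{example}

\begin{remark}
The proofs explain why the two answers look so different. The triangular isometries of the symplectic form include a torus with isolated fixed points on $X$, which forces every coefficient to be $0$ or $1$. The triangular isometries of the symmetric form are only the diagonal matrices with entries $\pm1$.
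\end{remark}

\section{Probability consequences}\label{sec:prob}

Let $x_1,\ldots,x_m\ge0$ and $p_u=x_u/(1+x_u)$. Take a grid with rows $1,\ldots,m$, numbered upwards, and columns $1,2,\ldots$. A path enters each row from the left, and paths move right and up. When two paths meet at a vertex, they leave along its two outgoing edges. A path that arrives alone at a vertex of row $u$ goes straight with probability $p_u$ and turns otherwise. Let $\Lambda$ be the partition that corresponds to the set of columns where the paths leave the top of the grid.

\subsection{The endpoint law}
The following result is obtained in \cite{Ri} from the Bethe ansatz. For completeness we derive it from the $R$-matrix recursion for weight functions \cite{RTV}, by the standard argument that underlies restriction formulas such as that of \cite{Su}.

\begin{proposition}[Six-vertex law, {\cite[Theorem~1.1]{Ri}}]\label{prop:six}
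If $\ell(\lambda)\le m$, then $\PP(\Lambda=\lambda)=\st_\lambda(x_1,\ldots,x_m)$.
\end{proposition}

\begin{proof}
Treat the $x_u$ as indeterminates. Fix $n\ge i_m$ and put $N=m+n$. Let a torus act on $N\times m$ matrices with weight $x_u+y_v$ on the entry $(v,u)$. For $J=\{j_1<\cdots<j_m\}\subset[N]$, the equivariant SSM class of $\Omega_J$ is, by \cite[Definition~4.1 and Theorem~5.1]{FR},
\[
 S_J(y)=\Sym\left[\,\prod_{a=1}^m\Biggl(\frac1{1+x_a+y_{j_a}}\prod_{v<j_a}\frac{x_a+y_v}{1+x_a+y_v}\Biggr)\prod_{a<b}\frac{1+x_b-x_a}{x_b-x_a}\right],
\]
where $\Sym$ is the sum over all permutations of $x_1,\ldots,x_m$. For the transposition $\sigma=(j,j+1)$ and $z=y_{j+1}-y_j$, we claim that
\begin{equation}\label{eq:exchange}
 (1+z)\,S_J(\sigma y)=S_J(y)+z\,S_{\sigma J}(y).
\end{equation}
If $\sigma J=J$, this holds because swapping rows $j$ and $j+1$ preserves $\Omega_J$. Otherwise there is a unique $a$ with $j_a\in\{j,j+1\}$. Put $w=x_a+y_j$ and $w'=x_a+y_{j+1}$. Up to a common factor symmetric in $y_j,y_{j+1}$, the bracket is $1+w'$ for whichever of $J,\sigma J$ contains $j$, and $w$ for the other. So \eqref{eq:exchange} follows from
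\[
 (1+z)(1+w)=(1+w')+zw,\qquad (1+z)w'=w+z(1+w').
\]

Now list the $N$ edges entering the $m\times n$ rectangle: first the left side downwards, then the bottom from left to right. Label the horizontal edges of row $u$ by $-x_u$ and all vertical edges by $0$. The list of labels is $y=(-x_m,\ldots,-x_1,0,\ldots,0)$. This substitution is the restriction to a subtorus that fixes a point of the open cell $\Omega_{[m]}$, namely an antidiagonal permutation matrix above a zero block. Restricting to that point and using (P2), we get $S_{[m]}(y)=1$ and $S_J(y)=0$ for all other $J$. Thus $S_J(y)$ is the probability that the set of occupied positions in the list is $J$.

Move the list across the rectangle one vertex at a time. A step in row $u$ replaces two consecutive edges (left, bottom) by (top, right). It swaps the labels $-x_u$ and $0$, so $z=x_u$. It changes the occupied set $J$ to $\sigma J$ with probability $p_u=z/(1+z)$, and otherwise leaves it alone. By \eqref{eq:exchange}, the occupied set has law $S_J(y)$ after every step. At the end, the first $n$ positions are the top edges and $y_1=\cdots=y_n=0$. For $I\subset[n]$, the function $S_I$ involves no other $y_v$, so it equals $\st_\lambda(x_1,\ldots,x_m)$ by \eqref{eq:st}.
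\end{proof}

\subsection{The two observables}
The class $\ssm(\Sigma_{m,r})$ is the polynomial $\csm(\Sigma_{m,r})$ divided by a product of factors $1+x_a+x_b$. It is therefore holomorphic on the domain $D=\{x\in\CC^m:\operatorname{Re}x_u>-\frac12\text{ for all }u\}$, which is also the domain where all $|p_u|<1$.

\begin{corollary}[{\cite[Corollaries~1.3 and~1.5]{Ri}}]\label{cor:prob}
For $x_1,\ldots,x_m\ge0$,
\begin{align*}
 \ssm(\Sigma^\wedge_{\infty,r})(x_1,\ldots,x_m)&=\PP\bigl(d_\epsilon(\Lambda)=r\bigr)\qquad(r\equiv\epsilon\bmod 2),\\
 \sum_{r\ge0}t^r\ssm(\Sigma^S_{\infty,r})(x_1,\ldots,x_m)&=\EE\bigl[V_{\kappa(\Lambda)}(t)\bigr].
\end{align*}
\end{corollary}

\begin{proof}
In the skew case we may assume $m\equiv\epsilon\pmod 2$, since by Proposition~\ref{prop:six} appending a variable equal to $0$ changes neither side. It then suffices to show that the formal identities of Theorems~\ref{thm:skew} and~\ref{thm:sym} hold numerically on $D$.

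Suppose that all $|p_u|\le\rho$, where $0<\rho<1$. A configuration with exit set $I$ is determined by its occupied vertical edges. There are at most $m^2$ of these, all in the first $i_m$ columns. So the configuration has at most $2m^2$ turns, and at least $i_m-m^2$ columns in which a lone path goes straight. By the identity of rational functions proved in Proposition~\ref{prop:six},
\[
 |\st_\lambda(x_1,\ldots,x_m)|\le(4i_m)^{m^2}\rho^{\,i_m-m^2}.
\]
At most $i^m$ sets $I$ have largest element $i$. For fixed $m$ the coefficients in both theorems are bounded, because $\kappa(\lambda)\le m$. Hence the series converge locally uniformly on $D$. In each identity the two sides are thus holomorphic on $D$ and have the same Taylor series at $0$, so they are equal.
\end{proof}

\section{Further directions}

The decomposition in Lemma~\ref{lem:rec} involves only linear spaces and affine quadrics, so it may be possible to replace $\chi$ by the $\chi_y$-genus. The first part of the fiber would then contribute too. One may ask whether this leads to expansions of the motivic Chern classes considered in \cite{PR}.

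For other degeneracy loci, such as those of quivers and of singularities, it is natural to look for an analogue of Proposition~\ref{prop:coeff}. Whenever a torus with finitely many fixed points acts on the relevant subset of the cell, the corresponding $\st$-coefficient would be a count of points, and hence nonnegative.

\end{document}
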